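\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ball}{B_{\Lip_0(M)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An elementary separation of LD$2$P and D$2$P]{An elementary separation of the local diameter two property from the diameter two property in spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20}
\keywords{Spaces of Lipschitz functions, diameter two properties, integer-valued functions, graph metrics}

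\begin{document}

\begin{abstract}
We give a short proof of the result of Haller, Kaasik, and Ostrak that a space of Lipschitz functions can have the local diameter two property and fail the weak-star diameter two property. The proof consists of rounding to integers and applying the pigeonhole principle to a triangle. The method also covers the original example, and it yields a dual Banach space with the local diameter two property whose unit ball has nonempty relatively weak-star open subsets of arbitrarily small diameter.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real-valued Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$ under the norm
\[
\|f\|=\sup_{x\neq y}\frac{|f(x)-f(y)|}{d(x,y)}.
\]
It is the dual of the \emph{Lipschitz-free space} $\F(M)$, the closed linear span of the evaluation functionals $f\mapsto f(x)$, $x\in M$ (see \cite{Weaver}). In particular, evaluations are $w^*$-continuous.

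Following \cite{ALN}, a real Banach space $X$ is said to have the
\begin{enumerate}
\item \emph{local diameter two property} (\emph{LD$2$P}) if all slices of its closed unit ball $B_X$ are of diameter $2$;
\item \emph{diameter two property} (\emph{D$2$P}) if all nonempty relatively weakly open subsets of $B_X$ are of diameter $2$.
\end{enumerate}
For a dual space, asking this only of $w^*$-slices and of relatively $w^*$-open sets gives the formally weaker \emph{$w^*$-LD$2$P} and \emph{$w^*$-D$2$P}.

Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca \cite{BLR} showed, by renorming spaces that contain $c_0$, that the LD$2$P does not imply the D$2$P. The corresponding problem for $\Lip_0(M)$ was raised in \cite[Question~5.4]{HKO1}. Haller, Kaasik, and Ostrak solved it in \cite[Example~5.2]{HKO2}: \emph{there is a metric space $M$ such that $\Lip_0(M)$ has the LD$2$P and fails the $w^*$-D$2$P.} This separates the two properties and their weak-star versions at once. Their proof represents functionals by finitely additive measures, describes the optimal measures through a generalisation of cyclical monotonicity, and refines the description for bounded integer-valued metrics. It then applies characterisations of the LD$2$P and the $w^*$-D$2$P \cite[Propositions~3.4 and~4.2]{HKO2}.

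In Example~\ref{ex:triangle}, we prove the separation directly from the definitions, with a simpler metric space. The only preparation is that, for an integer-valued metric, every slice contains an integer-valued function (Lemma~\ref{lem:round}), and that disjointly supported perturbations of this function eventually stay in the slice (Proposition~\ref{prop:LD2P}). We need no description of $\Lip_0(M)^*$. The general characterisations in \cite{HKO2} are neither used nor reproved here.

Several of the ideas have earlier sources. Integer distances, shifted integer parts, and an odd cycle with infinitely many copies of a small piece attached all appear in \cite[Lemmas~2.7 and~5.1, Example~5.2]{HKO2}. Disjoint subsets of $M$ are also used to prove diameter two properties in \cite{HOP}. Finding a special element in a slice and moving it along a weakly null sequence is the scheme of \cite[Theorem~2.4]{BLR}. C\'uth and Kalenda \cite[Lemma~3.3]{CK} used extreme points to show that integer-valued functions norm $\F(M)$ when the metric is integer-valued; this is the $w^*$-slice case of Lemma~\ref{lem:round}. To reach all slices, we average the shifted integer parts, a standard rounding device based on Hermite's identity. This average is what replaces the measure theory of \cite{HKO2}.

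Section~2 contains the two preparatory statements, and Section~3 proves the separation. Section~4, which is not needed for that proof, applies the method to the metric space of \cite{HKO2} and to graphs that give $w^*$-open sets of small diameter.

\textbf{Notations.}
For a norm one functional $F\in X^*$ and $\alpha>0$, we write $S(F,\alpha)$ for the \emph{slice} $\{x\in B_X\colon F(x)>1-\alpha\}$. The integer part of $t\in\mathbb R$ is $\lfloor t\rfloor$. A connected graph is identified with its vertex set $M$, equipped with the shortest path metric. Summing along paths gives
\begin{equation}\label{eq:edges}
\|f\|=\sup\big\{|f(x)-f(y)|\colon \text{$x$ and $y$ are adjacent}\big\}.
\end{equation}

\section{Slices in spaces of Lipschitz functions}

In this section, all distances in $M$ are assumed to be integers.

\begin{lemma}\label{lem:round}
Every slice of $\ball$ contains an integer-valued function.
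\end{lemma}

\begin{proof}
Let $f\in S(F,\alpha)$ and choose $n\in\N$ with $F(f)-1/n>1-\alpha$. Define
\[
f_k(x)=\big\lfloor f(x)+k/n\big\rfloor,\qquad k=0,\dotsc,n-1.
\]
Then $f_k(0)=0$. Since $f(x)\leq f(y)+d(x,y)$ and $d(x,y)$ is an integer, we have $f_k(x)\leq f_k(y)+d(x,y)$. Hence $f_k\in\ball$.

Let $g=\frac1n\sum_{k=0}^{n-1}f_k$. If $f(x)\in\big[m+\frac rn,m+\frac{r+1}n\big)$ with integers $m$ and $0\leq r<n$, then $r$ of the numbers $f_k(x)$ equal $m+1$ and the others equal $m$, so $g(x)=m+\frac rn$. Thus $0\leq f-g<1/n$ on $M$. As nonzero distances are at least $1$, it follows that $\|f-g\|\leq 1/n$. Therefore $F(g)>1-\alpha$, and so $F(f_k)>1-\alpha$ for some $k$.
\end{proof}

\begin{proposition}\label{prop:LD2P}
Assume that for every integer-valued $f\in\ball$, there are pairwise disjoint sets $E_j\subset M$ and functions $g_j,h_j\in\ball$, $j\in\N$, such that $g_j=h_j=f$ outside $E_j$ and $\|g_j-h_j\|=2$. Then $\Lip_0(M)$ has the LD$2$P.
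\end{proposition}

\begin{proof}
Given a slice $S(F,\alpha)$, take an integer-valued $f$ in it by Lemma~\ref{lem:round}, and let $E_j,g_j,h_j$ be as in the assumption. Each $g_j-f$ has norm at most $2$, and a pair of points meets at most two of the sets $E_j$. Hence every finite sum $\sum_j\pm(g_j-f)$ has norm at most $4$. Choosing the signs suitably, we get $\sum_j|F(g_j-f)|\leq4$, so $F(g_j)\to F(f)$. Likewise, $F(h_j)\to F(f)$. For large $j$, the slice therefore contains both $g_j$ and $h_j$.
\end{proof}

\section{\texorpdfstring{Separating LD$2$P from $w^*$-D$2$P}{Separating LD2P from w*-D2P}}

An integer-valued $1$-Lipschitz function on a triangle must repeat a value, while a real-valued one need not. The following graph turns this difference into the separation.

\begin{example}\label{ex:triangle}
Start with three pairwise adjacent vertices $0,a,b$. For each side $\{x,y\}$ of this triangle, add vertices $u_{xy}^j$, $j\in\N$, adjacent to $x$ and $y$ only. Let $M$ be the resulting graph (see Figure~\ref{fig:triangle}). Then $\Lip_0(M)$ fails the $w^*$-D$2$P and has the LD$2$P.
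\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.2pt}]
\foreach \t/\lab in {90/a,210/b,330/0}{
  \draw[thick] (\t:1) -- ({\t+120}:1);
  \foreach \s in {1.0,1.5,2.0}{
    \draw (\t:1) -- ({\t+60}:\s) node[dot]{} -- ({\t+120}:1);
  }
  \node[dot] at (\t:1) {};
  \node at (\t:1.35) {$\lab$};
}
\end{tikzpicture}
\caption{The graph of Example~\ref{ex:triangle}, with three of the added vertices drawn for each side.}\label{fig:triangle}
\end{figure}

\begin{proof}
We first consider the relatively $w^*$-open set
\[
U=\big\{f\in\ball\colon f(a)>1/3,\ f(b)<-1/3\big\}.
\]
It contains the function equal to $1/2$ at $a$, to $-1/2$ at $b$, and to $0$ elsewhere. Let $(x,y)$ be one of the pairs $(a,0)$, $(0,b)$, $(a,b)$, and let $u=u_{xy}^j$. Every $f\in U$ satisfies $f(x)-f(y)>1/3$. Since $f(u)\leq f(y)+1$ and $f(u)\geq f(x)-1$, the three numbers
\[
f(x)-f(y),\qquad f(x)-f(u),\qquad f(u)-f(y)
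\]
lie in $(-2/3,1]$. This accounts for every edge of $M$, with an orientation that does not depend on $f$. By \eqref{eq:edges}, we get $\diam U\leq 5/3$, so the $w^*$-D$2$P fails.

Now let $f\in\ball$ be integer-valued. The integers $f(0),f(a),f(b)$ differ pairwise by at most $1$, so $f(x)=f(y)$ for some side $\{x,y\}$ of the triangle. Let $g_j$ and $h_j$ be obtained from $f$ by changing its value at $u_{xy}^j$ to $f(x)+1$ and $f(x)-1$, respectively. By \eqref{eq:edges}, we have $g_j,h_j\in\ball$ and $\|g_j-h_j\|=2$. Proposition~\ref{prop:LD2P}, with $E_j=\{u_{xy}^j\}$, gives the LD$2$P.
\end{proof}

\section{Further examples}

The method applies equally to the space of \cite[Example~5.2]{HKO2}. The test function and the choice of the index $i$ in the proof below are taken from there.

\begin{example}[Haller, Kaasik, and Ostrak]\label{ex:HKO}
Let $M$ consist of the distinct points $x_i,y_i,u_i^j,v_i^j$, where $i\in\{1,2,3\}$ and $j\in\N$, and write $x_4=x_1$. Declare the pairs
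\[
\{x_i,u_i^j\},\qquad \{u_i^j,v_i^j\},\qquad \{v_i^j,y_i\},\qquad \{y_i,x_{i+1}\}
\]
to be at distance $1$, and all other pairs of distinct points to be at distance $2$. Then $\Lip_0(M)$ fails the $w^*$-D$2$P and has the LD$2$P.
\end{example}

\begin{proof}
A change of the base point induces a $w^*$-$w^*$-continuous surjective isometry, so we may take $0=x_1$. A function vanishing at $0$ lies in $\ball$ exactly when its range has diameter at most $2$ and its values differ by at most $1$ on each of the listed pairs. Let $N=\{x_1,y_1,x_2,y_2,x_3,y_3\}$.

Define $f\in\ball$ by giving the points of $N$, in this order, the values $0,\frac32,2,\frac12,\frac32,0$, and letting $f=1$ elsewhere. Let $\varepsilon=1/10$ and
\[
U=\big\{g\in\ball\colon |g-f|<\varepsilon\text{ on }N\big\}.
\]
Fix $i$ and $j$. List the path $x_i,u_i^j,v_i^j,y_i$ as $p,u,v,q$, in the direction for which $f(q)-f(p)=3/2$. For $g\in U$,
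\begin{gather*}
g(q)-2\leq g(u)\leq g(p)+1,\qquad g(q)-1\leq g(v)\leq g(p)+2,\\
g(q)-g(p)-2\leq g(v)-g(u)\leq1.
\end{gather*}
So each of $g(u)$, $g(v)$, and $g(v)-g(u)$ lies in an interval of length $3/2+2\varepsilon$ that does not depend on $g$. Hence a difference $\varphi$ of two elements of $U$ satisfies
\[
|\varphi|\leq2\varepsilon\text{ on }N,\qquad |\varphi|\leq\tfrac32+2\varepsilon\text{ on }M,\qquad |\varphi(u_i^j)-\varphi(v_i^j)|\leq\tfrac32+2\varepsilon.
\]
Every pair of distinct points is at distance $2$, meets $N$, or has the form $\{u_i^j,v_i^j\}$. Thus $\diam U\leq3/2+4\varepsilon<2$, and the $w^*$-D$2$P fails.

Now let $f\in\ball$ be integer-valued, with range in $\{m,m+1,m+2\}$. Suppose that $|f(x_i)-f(y_i)|=2$ for all $i$. Then $f(N)\subset\{m,m+2\}$, which forces $f(x_{i+1})=f(y_i)\neq f(x_i)$ for all $i$. This gives three distinct values $f(x_1),f(x_2),f(x_3)$ in a two-element set, which is impossible. Hence $f(x_i),f(y_i)\in\{k,k+1\}$ for some $i$ and some $k\in\{m,m+1\}$. Let $g_j$ and $h_j$ be obtained from $f$ by changing its values at $(u_i^j,v_i^j)$ to $(k,k+1)$ and $(k+1,k)$, respectively. Then $g_j,h_j\in\ball$ and $\|g_j-h_j\|=2$, so Proposition~\ref{prop:LD2P} applies with $E_j=\{u_i^j,v_i^j\}$.
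\end{proof}

Replacing the triangle with a long path makes the open set as small as we wish.

\begin{example}\label{ex:small}
Let $n\geq2$ and start with a path with consecutive vertices $x_0,\dotsc,x_{2n}$, where $x_0$ is the base point. Call a pair of indices $(k,l)$ \emph{admissible} if $l-k\in\{n,n+1\}$. For each admissible pair and each $j\in\N$, add two vertices $u_{kl}^j$ and $v_{kl}^j$, adjacent to each other, to $x_k$, and to $x_l$. Let $M_n$ be the resulting graph. Then $\Lip_0(M_n)$ has the LD$2$P, and its unit ball has a relatively $w^*$-open subset $U_n$ that contains a norm one function and satisfies $\diam U_n\leq 8/(n+1)$.
\end{example}

\begin{proof}
Let $\delta=1/(n+1)$, and define $f(x_k)=2k\delta$ and $f(u_{kl}^j)=f(v_{kl}^j)=(k+l)\delta$. By \eqref{eq:edges}, $\|f\|=1$. Let
\[
U_n=\big\{g\in B_{\Lip_0(M_n)}\colon |g(x_k)-f(x_k)|<\delta\text{ for }k=0,\dotsc,2n\big\}.
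\]
If $w\in\{u_{kl}^j,v_{kl}^j\}$, then $f(w)-f(x_k)=f(x_l)-f(w)\geq1-\delta$. For $g\in U_n$, this gives
\[
f(w)-2\delta<g(x_l)-1\leq g(w)\leq g(x_k)+1<f(w)+2\delta.
\]
Thus $|g-f|<2\delta$ on $M_n$, so $\|g-f\|\leq4\delta$ and $\diam U_n\leq8\delta$.

Now let $f\in B_{\Lip_0(M_n)}$ be integer-valued. For admissible $(k,l)$, we have $|f(x_k)-f(x_l)|\leq2$. Suppose that equality always holds. For $0\leq k<n$, both $(k,k+n+1)$ and $(k+1,k+n+1)$ are admissible, so $f(x_k)$ and $f(x_{k+1})$ have the same parity. As they differ by at most $1$, they are equal. Hence $f(x_0)=f(x_n)$, although $(0,n)$ is admissible. This contradiction shows that $f(x_k),f(x_l)\in\{m,m+1\}$ for some admissible $(k,l)$ and some integer $m$. Changing the values of $f$ at $(u_{kl}^j,v_{kl}^j)$ to $(m,m+1)$ and to $(m+1,m)$ gives the functions required in Proposition~\ref{prop:LD2P}.
\end{proof}

The renormings in \cite{BLR} have the LD$2$P together with arbitrarily small relatively weakly open subsets of the unit ball. Example~\ref{ex:small} shows that this can happen in a dual space, even with $w^*$-open sets.

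\begin{corollary}
There is a dual Banach space with the LD$2$P whose unit ball has nonempty relatively $w^*$-open subsets of arbitrarily small diameter.
\end{corollary}

\begin{proof}
Let $X$ be the $\ell_1$-sum of the spaces $\Lip_0(M_n)$, $n\geq2$. It is the dual of the $c_0$-sum of the spaces $\F(M_n)$. A norm one functional on $X$ is a sequence $F=(F_n)$ with $\sup_n\|F_n\|=1$. If $0<\alpha<1$ and $\|F_n\|>1-\alpha$, then $S(F,\alpha)$ contains a slice of the unit ball of the $n$th summand. Hence $X$ has the LD$2$P.

The set $V_n=\{(g_i)\in B_X\colon g_n\in U_n\}$ is nonempty and relatively $w^*$-open. For $(g_i)\in V_n$, we have $\|g_n\|\geq1-\diam U_n$, and so $\sum_{i\neq n}\|g_i\|\leq\diam U_n$. Therefore $\diam V_n\leq3\diam U_n\to0$.
\end{proof}

\end{document}
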